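\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Chains that bound complex geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a Fermat principle due to Cheng, Marugame, Matveev and Montgomery, the chains of a CR manifold are the geodesics of a Kropina metric. We use the first and second variation of this metric to decide when the boundaries of complex geodesics are chains. We prove that a Levi non-degenerate hypersurface in $\C^N$ is locally a hyperquadric wherever an open family of chains bounds stationary discs. This extends a theorem of Bertrand, Della Sala and Lamel from $\C^2$ to every dimension and signature, under a weaker hypothesis. We then prove that the orbits of the geodesic flow are chains on the boundaries of all thin Grauert tubes over a Riemannian manifold if and only if the manifold is harmonic. Stenzel had shown that the Einstein condition is necessary and that harmonicity is sufficient.
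\end{abstract}

\maketitle

\section{Introduction}

A real hypersurface $M\subset\C^N$, $N=n+1\ge2$, carries the distribution $H=TM\cap iTM$. If its Levi form is non-degenerate, then each direction transverse to $H$ is tangent to exactly one \textit{chain} \cite{CM}. Chains are defined by the local geometry of $M$. Fefferman \cite{F76} obtained them from the null geodesics of a metric on a circle bundle over $M$.

A second invariant family of curves consists of the boundaries of Lempert's stationary discs \cite{L}. Let $\mathcal N$ be the set of pairs $(z,p)$, where $z\in M$ and $p\ne0$ is a complex linear form on $\C^N$ that is real on $T_zM$. Let $\Delta$ be the unit disc. A non-constant map $f:\overline\Delta\to\C^N$ is a \textit{stationary disc} if there is a covector-valued function $p$ such that $f$ and $\zeta p$ are smooth on $\overline\Delta$ and holomorphic in $\Delta$, and
\[
(f(\zeta),p(\zeta))\in\mathcal N\qquad\text{for }|\zeta|=1.
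\]
In a strongly convex domain these are exactly the complex geodesics of the Kobayashi metric \cite{L}.

On the sphere, both families consist of the intersections with complex lines. Does their agreement characterize the sphere? Bertrand, Della Sala and Lamel \cite{BDL2} proved that it does in $\C^2$: a strictly pseudoconvex hypersurface there is locally spherical if every chain bounds a stationary disc. Analogous theorems compare curves cut out by Segre varieties with chains \cite{Fa} and, in $\C^2$, with extremal discs \cite{BDL1}. To our knowledge, the question has remained open for $N\ge3$. We answer it in the following form.

\begin{theorem}\label{discs}
Let $M\subset\C^N$, $N\ge2$, be a smooth Levi non-degenerate hypersurface, and let $\mathcal U\subset\mathbb P(TM)$ be an open set of directions transverse to $H$. Suppose that for each direction in $\mathcal U$ there is a stationary disc whose boundary is a chain tangent to that direction. Then, near the base point of every direction in $\mathcal U$, the hypersurface $M$ is CR equivalent to an open piece of a hyperquadric.
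\end{theorem}

The set $\mathcal U$ may be arbitrarily small, and the discs may be large. Nothing is assumed about the remaining chains, in particular about those close to $H$. Nor do we assume that the disc depends continuously on the direction. Even for $N=2$, the hypothesis is therefore weaker than that of \cite{BDL2}.

\begin{corollary}\label{ball}
A smooth bounded strongly convex domain $\Omega\subset\C^N$ is biholomorphic to the ball if and only if there is an open set of directions, projecting onto $\partial\Omega$, whose chains bound complex geodesics. If $\partial\Omega$ is real-analytic, any non-empty open set of directions suffices.
\end{corollary}

Our second result concerns a smaller family of complex curves, for which the answer is quite different. Let $(B,g)$ be a connected real-analytic Riemannian manifold of dimension $N\ge2$. We assume that $B$ is compact, or is a relatively compact open subset of a larger such manifold. The map $(x,v)\mapsto\exp_x(iv)$ identifies a neighborhood of the zero section of $TB$ with an open set in the complexification of $B$, called a \textit{Grauert tube} \cite{GS,LS}. For small $\ve>0$, the sphere bundle $\Sigma_\ve=\{|v|=\ve\}$ is a strictly pseudoconvex hypersurface. The complexified geodesics of $B$ meet it in the orbits of the geodesic flow.

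Stenzel \cite{St} asked when these orbits are chains. For compact $B$, he proved that $g$ is Einstein if they are chains for all small $\ve$, and that they are chains if $g$ is harmonic. Recall that $g$ is \textit{harmonic} if the volume density $\Theta(x,y)$, the Jacobian of $\exp_x$ at $\exp_x^{-1}y$, depends only on the distance between the nearby points $x$ and $y$ \cite[Ch.~6]{Be}. The two conditions are far apart. For instance, a product of two unit $2$-spheres is Einstein but not harmonic. The next theorem closes the gap.

\begin{theorem}\label{tubes}
The following conditions are equivalent.
\begin{itemize}
\item[(A)] The metric $g$ is harmonic.
\item[(B)] For every small $\ve>0$, all orbits of the geodesic flow on $\Sigma_\ve$ are chains.
\item[(C)] There is a sequence $\ve_j\to0$ such that, for each $j$, the orbits through some non-empty open subset of $\Sigma_{\ve_j}$ are chains.
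\end{itemize}
\end{theorem}

Together with Szab\'o's theorem \cite{Sz} on compact simply connected harmonic manifolds, this gives:

\begin{corollary}
If $B$ is compact and simply connected, then {\rm(B)} holds if and only if $B$ is a symmetric space of rank one.
\end{corollary}

Without compactness there are non-symmetric examples, namely the harmonic spaces of Damek and Ricci \cite{DR}. We do not decide whether a single radius is enough in (C).

Both proofs start from the idea of Cheng, Marugame, Matveev and Montgomery \cite{CMMM}. They reduce the Fefferman metric along its null Killing field and find that chains are the geodesics of a \textit{Kropina metric}, the quotient of a quadratic form by a contact form. For Theorem \ref{tubes}, this turns the chain condition into a linear equation for $\log\Theta$. For Theorem \ref{discs}, we compare the Jacobi fields of the Kropina metric with deformations of stationary discs. We also follow \cite{CMMM} in passing from an open set of directions to all directions by algebraic continuation.

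Section \ref{fermat} recalls the Fermat principle and derives a flatness criterion from it. Theorem \ref{discs} and Corollary \ref{ball} are proved in Section \ref{stationary}. In Section \ref{MA} we compute the Kropina metric on the level sets of a solution of the homogeneous Monge--Amp\`ere equation. Theorem \ref{tubes} is proved in Section \ref{grauert}.

\section{Fermat principle and Jacobi fields along chains}\label{fermat}

Let $M$ be a Levi non-degenerate hypersurface and $\theta$ a local contact form. The Fefferman metric $G$ lives on a circle bundle of dimension $2n+2$ over $M$ \cite{F76,Lee}. Multiplying $\theta$ by a function multiplies $G$ by the same function. The fibers are the orbits of a null Killing field $K$ with $G(K,\cdot)=\theta$. Thus, in a local trivialization with $K=\partial/\partial x^0$,
\[
G=g_0+2\,\theta\,dx^0,
\]
where $g_0$ is a quadratic form on $M$. The Weyl tensor $W$ of $G$ vanishes identically if and only if $M$ is locally CR equivalent to a hyperquadric \cite{BDS,CG}.

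\begin{theorem}[{\cite[Sections 2 and 4]{CMMM}}]\label{CMMM}
Chains are locally the geodesics of the Kropina metric $F=g_0/\theta$. A chain $\gamma$ parameterized by $\theta(\dot\gamma)=1$ is the projection of an affinely parameterized null geodesic of $G$, which is unique once its initial point in the fiber is chosen.
\end{theorem}

Given a point in the fiber, each vector transverse to $H$ has a unique null lift $\ell$ there. We call its direction \textit{flat} if
\begin{equation}\label{flat}
W(v,\ell,v,\ell)=0\qquad\text{for all }v\perp\ell .
\end{equation}
This is a closed condition. It depends neither on $\theta$ nor on the point in the fiber.

Let $\gamma$ be a chain with $\theta(\dot\gamma)=1$. The \textit{normal part} of a vector field $V$ along $\gamma$ is $V-\theta(V)\dot\gamma\in H$. By a \textit{Jacobi field} we mean the normal part of the variation field of a family of chains containing $\gamma$.

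\begin{lemma}\label{jacobi}
In a suitable trivialization of $H$ along $\gamma$, the Jacobi fields are exactly the solutions of an equation $\ddot Y=Q(t)Y$. If $Q(t)$ is a multiple of the identity, then the direction of $\dot\gamma(t)$ is flat.
\end{lemma}

\begin{proof}
Reparameterizing the curves of a family does not change the normal part. So we may lift the family to null geodesics by Theorem \ref{CMMM}. Let $\ell$ be the velocity of the lift of $\gamma$, and let $\widetilde V$ be the lifted variation field. The product $G(\widetilde V,\ell)$ is constant. Since $G(K,\ell)=1$, we can make it zero by moving the initial points along the fibers.

Projection to $M$ identifies $\ell^\perp/\R\ell$ with $TM/\R\dot\gamma\cong H$. In a parallel frame of $\ell^\perp/\R\ell$, the Jacobi equation of $G$ becomes $\ddot Y=QY$ with $Qv=-R(v,\ell)\ell$. The chains near $\gamma$ are parameterized by a point on a transversal and a direction at that point. These $4n$ parameters give all initial values $(Y,\dot Y)$, so every solution occurs.

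For $v,v'\perp\ell$, the form $G(R(v,\ell)\ell,v')$ differs from its Weyl part by a multiple of $G(v,v')$. The Weyl part is trace-free on $\ell^\perp/\R\ell$. Hence it vanishes if $Q$ is scalar.
\end{proof}

The next lemma recognizes flat directions by means of the Levi form.

\begin{lemma}\label{third}
Suppose that for all Jacobi fields $Y_1,Y_2$ along an arc of $\gamma$, the function $q=d\theta(Y_1,Y_2)$ satisfies $q'''+q'=0$. Then all tangent directions of the arc are flat.
\end{lemma}

\begin{proof}
In the trivialization of Lemma \ref{jacobi}, the form $d\theta|_H$ is a non-degenerate skew form $\omega$ depending on $t$. Fix a time $t_0$ and vectors $a,b$.

First take the initial values $(Y_1,\dot Y_1)=(0,a)$ and $(Y_2,\dot Y_2)=(0,b)$ at $t_0$. Then $\ddot Y_1=\ddot Y_2=0$ at $t_0$, and Leibniz's rule gives $q'''+q'=6\dot\omega(a,b)$ there. Hence $\omega$ is constant.

Next take $(Y_1,\dot Y_1)=(0,a)$ and $(Y_2,\dot Y_2)=(b,0)$. At $t_0$ we have $\ddot Y_1=0$, $\dddot Y_1=Qa$ and $\ddot Y_2=Qb$. Therefore
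\[
\omega(Qa,b)+3\,\omega(a,Qb)+\omega(a,b)=0 .
\]
Interchanging $a$ and $b$ and using skew-symmetry, we also get
\[
3\,\omega(Qa,b)+\omega(a,Qb)+\omega(a,b)=0 .
\]
It follows that $Q=-\frac14\,\mathrm{Id}$, and Lemma \ref{jacobi} applies.
\end{proof}

\begin{lemma}\label{open}
If the flat directions at $x\in M$ contain a non-empty open set, then $W=0$ over $x$.
\end{lemma}

\begin{proof}
Fix a point over $x$. The pairs $(\ell,v)$ with $\ell\ne0$ null and $v\perp\ell$ form a real-analytic manifold. Since the dimension $2n+2$ is at least $4$ and both indices of the signature are odd, this manifold is connected up to $\ell\mapsto-\ell$. The polynomial $W(v,\ell,v,\ell)$ vanishes on an open subset of it, hence on all of it.

Thus the sectional form of $W$ vanishes on all degenerate planes. An algebraic curvature tensor of indefinite signature with this property has constant curvature \cite[Proposition 8.28]{O}. As $W$ is trace-free, $W=0$.
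\end{proof}

\section{Deformations of stationary discs and proof of Theorem \ref{discs}}\label{stationary}

\subsection{The pairing of two deformations}

From now on $\zeta=e^{it}$ on the circle, and a dot denotes $\partial_t=i\zeta\partial_\zeta$. Let $d=(f,p)$ be a stationary disc whose boundary $\gamma(t)=f(e^{it})$ is a chain. The function $p(\dot f)$ is holomorphic in $\Delta$, because $\dot f$ vanishes at $0$. It is real on the circle, hence constant. The constant is non-zero since $\gamma$ is transverse to $H=\ker p|_{TM}$. We normalize $p$ by
\begin{equation}\label{norm}
p(\dot f)=1 .
\end{equation}
Near any short arc of $\gamma$ we can choose the contact form so that $\theta=p|_{TM}$ along the arc. Then $\theta(\dot\gamma)=1$.

A \textit{deformation} of $d$ is a pair $\delta=(\delta f,\delta p)$ with the following properties. The maps $\delta f$ and $\zeta\,\delta p$ are holomorphic in $\Delta$ and of class $C^2$ on $\overline\Delta$. The pair is tangent to $\mathcal N$ along the circle, and it satisfies the linearization of \eqref{norm}:
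\begin{equation}\label{linnorm}
\delta p(\dot f)+p(\partial_t\delta f)=0 .
\end{equation}

Put $\mathcal T=\operatorname{span}_\R\{1,\cos t,\sin t\}$. A function that is holomorphic in $\Delta$ apart from at most a simple pole at $0$, and has continuous real boundary values, belongs to $\mathcal T$. In particular,
\[
a:=p(\delta f)\in\mathcal T .
\]
The normal part of $\delta f$ along $\gamma$ is $Y=\delta f-a\dot f$.

Pairing two deformations by the holomorphic symplectic form is a familiar device in the theory of extremal discs; compare \cite{L,T}. We need the following version.

\begin{lemma}\label{pairing}
If $Y_1,Y_2$ are the normal parts of two deformations of $d$, then $d\theta(Y_1,Y_2)\in\mathcal T$.
\end{lemma}

\begin{proof}
Let $\varpi=\sum dp_j\wedge dz^j$. Near the chosen arc we write $p|_{TM}=\mu\theta$ on $\mathcal N$, so that $\mu=1$ along $d$. The restriction of $\varpi$ to $\mathcal N$ is the real form $d\mu\wedge\theta+\mu\,d\theta$. The function
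\[
\varpi(\delta_1,\delta_2)=\delta_1p(\delta_2f)-\delta_2p(\delta_1f)
\]
has at most a simple pole at $0$ and is real on the circle. So it lies in $\mathcal T$. By \eqref{linnorm},
\[
\varpi(\dot d,\delta)=\dot p(\delta f)-\delta p(\dot f)=\dot p(\delta f)+p(\partial_t\delta f)=\dot a .
\]
The vectors $\delta_k-a_k\dot d$ are tangent to $\mathcal N$ and project to $Y_k\in H$. Consequently
\[
d\theta(Y_1,Y_2)=\varpi(\delta_1-a_1\dot d,\ \delta_2-a_2\dot d)=\varpi(\delta_1,\delta_2)-(a_1\dot a_2-a_2\dot a_1).
\]
The Wronskian of two elements of $\mathcal T$ lies in $\mathcal T$, which proves the lemma.
\end{proof}

\subsection{Jacobi fields come from deformations}

If the discs in Theorem \ref{discs} formed a smooth family, the next statement would follow by differentiation. In general we use a category argument that goes back to Blumberg \cite{Bl}.

\begin{proposition}\label{deform}
Under the assumptions of Theorem \ref{discs}, every non-empty open subset $\mathcal U'\subset\mathcal U$ contains a direction with the following property. It is tangent at $t=0$ to the boundary chain $\gamma$ of a stationary disc, and on an arc around $t=0$ every Jacobi field of $\gamma$ is the normal part of a deformation of that disc.
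\end{proposition}

\begin{proof}
Choose a direction in $\mathcal U'$ and a local function $\tau$ on $M$ that vanishes at its base point and has non-zero derivative along it. The nearby chains form a smooth family of short arcs $c_s(\tau)$, parameterized by $\tau$. Here $s$ runs over an open set $S\subset\R^{4n}$ and records the point and the direction at $\tau=0$. We take $S$ so small that these directions lie in $\mathcal U'$.

\textit{Choice of the discs.} For each $s$, choose a stationary disc $d_s=(f_s,p_s)$ whose boundary is the chain extending $c_s$. Stationarity is preserved by automorphisms of $\Delta$. Indeed, a pole at $b\in\Delta$ is moved to $0$ by the factor $(\zeta-b)(1-\bar b\zeta)/\zeta$, which is positive on the circle. The automorphisms act transitively on the $2$-jets of positively oriented parameters on the circle. So we may assume, in addition to \eqref{norm}, that $f_s(1)=c_s(0)$, that the boundary is tangent to $c_s$ there, and that
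\begin{equation}\label{jet}
\tau(f_s(e^{it}))=\pm t+O(t^3).
\end{equation}

Regard $d_s$ as the point $(f_s,\zeta p_s)$ of the space $C^\infty(\overline\Delta,\C^{2N})$. Let $\{V_m\}$ be a countable base of this space and put $A_m=\{s: d_s\in V_m\}$. Each set $A_m\setminus\operatorname{int}\overline{A_m}$ is nowhere dense. By Baire's theorem, some $s_0\in S$ lies in none of them. For every neighborhood $V$ of $d_{s_0}$, the set $\{s:d_s\in V\}$ is then dense near $s_0$. Write $d=(f,p)=d_{s_0}$. Given a unit vector $e\in\R^{4n}$, we can therefore find $s_j\to s_0$, $s_j\neq s_0$, such that
\[
\frac{s_j-s_0}{|s_j-s_0|}\to e,\qquad d_{s_j}\to d\ \text{ in }C^\infty .
\]

\textit{Passage to the limit.} Fix $0<\alpha<1$, and set
\[
\ve_j=\|d_{s_j}-d\|_{C^{2,\alpha}},\qquad \delta_j=(d_{s_j}-d)/\ve_j .
\]
The $1$-jet of $f_s$ at $\zeta=1$ determines $s$ smoothly, so $|s_j-s_0|\le C\ve_j$. After passing to a subsequence, $|s_j-s_0|/\ve_j\to\kappa\ge0$ and $\delta_j$ converges uniformly.

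Because $M$ is Levi non-degenerate, $\mathcal N$ is a maximal totally real submanifold of $\C^{2N}$ \cite{W}. So is $\mathcal N_\zeta=\{(z,\zeta p):(z,p)\in\mathcal N\}$ for $|\zeta|=1$. For $h$ on the circle, let $h^\perp$ be its component normal to $\mathcal N_\zeta$ at $d(\zeta)$. The Schauder estimate for the linear Riemann--Hilbert problem \cite{V} states that
\[
\|h\|_{C^{2,\alpha}(\overline\Delta)}\le C\bigl(\|h^\perp\|_{C^{2,\alpha}(\partial\Delta)}+\|h\|_{C^0(\overline\Delta)}\bigr)
\]
for holomorphic $h$. Both $d_{s_j}(\zeta)$ and $d(\zeta)$ lie on $\mathcal N_\zeta$, so $\|\delta_j^\perp\|_{C^{2,\alpha}}=O(\ve_j)$. Applying the estimate to $\delta_j-\delta_k$, we see that $\delta_j$ converges in $C^{2,\alpha}$. The limit $\delta$ is a deformation of $d$ of norm $1$.

On a fixed arc around $t=0$ we have $f_{s_j}=c_{s_j}(\tau\circ f_{s_j})$. Hence the normal part of $\delta f$ on this arc is $\kappa Y_e$, where $Y_e$ is the Jacobi field obtained by differentiating $c_s$ in the direction $e$. Every Jacobi field is a multiple of some $Y_e$. It remains to show that $\kappa\ne0$.

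Suppose $\kappa=0$. Then $\delta f=a\dot f$ on the arc, with $a\in\mathcal T$. By \eqref{jet}, the function $d\tau(\delta f)=a\,d\tau(\dot f)$ has zero $2$-jet at $t=0$. So the same is true of $a$, which forces $a=0$. Thus $\delta f$ vanishes on an arc, hence identically. Tangency to $\mathcal N$ now makes $\delta p$ a multiple of $p$ on the circle, and \eqref{linnorm} gives $\delta p=0$. This contradicts $\|\delta\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{discs}]
Consider a direction given by Proposition \ref{deform}. By Lemma \ref{pairing}, for any two Jacobi fields along the corresponding arc, $q=d\theta(Y_1,Y_2)$ lies in $\mathcal T$. Hence $q'''+q'=0$, and the direction is flat by Lemma \ref{third}. Such directions are dense in $\mathcal U$, so all directions in $\mathcal U$ are flat. By Lemma \ref{open}, $W$ vanishes over the open set of their base points.
\end{proof}

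\begin{proof}[Proof of Corollary \ref{ball}]
In the ball, chains bound affine discs, which are complex geodesics. A biholomorphism of $\Omega$ onto the ball extends smoothly to the boundary \cite{F74}, and so preserves chains. This proves one implication.

Conversely, $\partial\Omega$ is locally spherical by Theorem \ref{discs}. In the real-analytic case, we use in addition that $W$ vanishes everywhere once it vanishes on an open set. Since $\partial\Omega$ is simply connected, the local equivalences continue to a CR developing map into the unit sphere. By compactness this map is a covering, hence a CR diffeomorphism. It extends to a biholomorphism by the Hartogs--Bochner theorem, applied to the map and to its inverse.
\end{proof}

\section{Kropina metric on Monge--Amp\`ere level sets}\label{MA}

Let $u$ be a smooth real function on an open subset of $\C^N$ with $du\ne0$. Assume that its complex Hessian is positive definite on $\ker\partial u$ and that
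\begin{equation}\label{hcma}
\det(u_{j\bar k})=0 .
\end{equation}
There is a unique $(1,0)$-vector field $\xi$ with $u_{j\bar k}\xi^j=0$ and $\partial u(\xi)=1$. Let $Z_1,\dots,Z_n$ be a frame of $\ker\partial u$ that is orthonormal for $(u_{j\bar k})$. We put
\[
\Lambda\varphi=\sum_\alpha\varphi_{j\bar k}Z_\alpha^j\overline{Z_\alpha^k},\qquad L(X)=u_{j\bar k}X^j\overline{X^k},\qquad d^c=i(\bar\partial-\partial).
\]
On $\Sigma=\{u=\ve\}$ we use the contact form $\theta=\operatorname{Im}\partial u=\frac12d^cu$. Its Reeb field is $T=i(\xi-\bar\xi)$. For a real function $\varphi$ defined near $\Sigma$, define a section of $H^*$ by
\begin{equation}\label{E}
\E[\varphi](X)=dd^c\varphi(T,X)+\frac1N\,X(\Lambda\varphi),\qquad X\in H .
\end{equation}
The operator $\E$ is linear and independent of the holomorphic coordinates. It annihilates all functions of $u$. If $u$ and $\ve$ are multiplied by a positive constant, then $\E$ is divided by that constant.

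Recall Fefferman's operator
\[
J(\rho)=-\det\begin{pmatrix}\rho&\rho_{\bar k}\\ \rho_j&\rho_{j\bar k}\end{pmatrix}.
\]
By \eqref{hcma}, $J(u-\ve)=J(u)$. Computing in the frame $(Z_\alpha,\xi)$ shows that $J(u)>0$ and
\begin{equation}\label{detu2}
\det\bigl((u^2)_{j\bar k}\bigr)=2^Nu^nJ(u).
\end{equation}

\begin{proposition}\label{reeb}
Put $\Upsilon=-\frac1{N+1}\log J(u)$. The chains of $\Sigma$ are the geodesics of the Kropina metric
\begin{equation}\label{kropina}
F=\frac{L}{\theta}+\beta,\qquad \beta=d^c\Upsilon-\frac{\Lambda\Upsilon}{N}\,\theta .
\end{equation}
An orbit of $T$ is a chain if and only if $\E[\log J(u)]$ vanishes along it.
\end{proposition}

\begin{proof}
Let $\rho$ be a defining function with $J(\rho)=1+O(\rho^2)$. Then the Kropina metric of Theorem \ref{CMMM} can be taken to be
\begin{equation}\label{frho}
F(X)=\frac{\rho_{j\bar k}X^j\overline{X^k}}{\operatorname{Im}\partial\rho(X)};
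\end{equation}
see \cite{F76} and \cite[Section 4.3]{CMMM}. We look for $\rho$ in the form $re^\varphi$, where $r=u-\ve$.

On the side $\rho<0$ one has $J(\rho)=(-\rho)^{N+1}\det\bigl((-\log(-\rho))_{j\bar k}\bigr)$. In the frame $(Z_\alpha,\xi)$, the complex Hessian of $-\log(-r)$ is diagonal, with entries $-1/r,\dots,-1/r,1/r^2$. Therefore
\[
J(re^\varphi)=e^{(N+1)\varphi}J(u)\bigl(1+r\Lambda\varphi+O(r^2)\bigr).
\]
Take $\varphi=\Upsilon+r\chi$. Since $\Lambda(r\chi)=n\chi+O(r)$, we obtain
\[
J(\rho)=1+r\,(2N\chi+\Lambda\Upsilon)+O(r^2).
\]
So $\chi=-\Lambda\Upsilon/(2N)$ is the required choice.

For a real vector $X$ tangent to $\Sigma$ we have $\partial u(X)=i\theta(X)$. Hence $\operatorname{Im}\partial\rho=e^\Upsilon\theta$ on $\Sigma$, and
\[
\rho_{j\bar k}X^j\overline{X^k}=e^\Upsilon\bigl(L(X)+\theta(X)\,d^c\Upsilon(X)+2\chi\,\theta(X)^2\bigr).
\]
Substitution into \eqref{frho} gives \eqref{kropina}.

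The vector $T$ lies in the kernel of $L$. Thus the function $L/\theta$ on $T\Sigma$ has zero differential at every vector $T$, and contributes nothing to the Euler--Lagrange equation along a Reeb orbit. That equation reduces to $d\beta(T,\cdot)=0$. For $X\in H$ we have $d\beta(T,X)=\E[\Upsilon](X)$, which proves the last assertion.
\end{proof}

We shall need $\E$ explicitly in the flat model. There $z=x+iy$, $u=|y|$, and $\Sigma=\{|y|=1\}$. We denote this operator by $\E_0$, and write $\Delta_S\le0$ for the Laplacian of the unit sphere in $\R^N$.

\begin{lemma}\label{model}
Let $k\ge2$.
\begin{itemize}
\item[(A)] If $\varphi(y)$ is a homogeneous polynomial of degree $k$ and $\E_0[\varphi]=0$, then $\varphi$ is constant on the unit sphere.
\item[(B)] If $b(x)$ is a linear function and $\E_0[b(x)|y|^k]=0$, then $b=0$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\Sigma$ we have $\theta=-\frac12\,y\cdot dx$ and $T=-2\,y\cdot\partial_x$. The distribution $H$ is spanned by $\eta\cdot\partial_x$ and $\eta\cdot\partial_y$ with $\eta\perp y$. Moreover,
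\[
d^c\varphi=\varphi_x\cdot dy-\varphi_y\cdot dx,\qquad \Lambda\varphi=\operatorname{tr}_{y^\perp}(\varphi_{xx}+\varphi_{yy}).
\]

For (A), take $X=\eta\cdot\partial_y$. By homogeneity,
\[
dd^c\varphi(T,X)=-2\varphi_{yy}(y,\eta)=-2(k-1)X\varphi,\qquad \Lambda\varphi=\Delta_S\varphi+nk\varphi .
\]
Hence
\[
N\,\E_0[\varphi](X)=X\bigl(\Delta_S\varphi-m\varphi\bigr),\qquad m=(N+1)k-2N\ge2 .
\]
The sphere is connected, so $\Delta_S\varphi-m\varphi$ is constant on it. Since $\Delta_S-m$ is injective, $\varphi$ is constant on the sphere as well.

For (B), take $\varphi=b(x)|y|^k$ and $X=\eta\cdot\partial_x$. Now $dd^c\varphi(T,X)=-2k\,b(\eta)$ and $\Lambda\varphi=nk\,b(x)$. So
\[
N\,\E_0[\varphi](X)=-(N+1)k\,b(\eta).
\]
As $N\ge2$, every $\eta$ is orthogonal to some unit vector $y$. Hence $b=0$.
\end{proof}

\section{Grauert tubes and proof of Theorem \ref{tubes}}\label{grauert}

We use the following facts from \cite{GS,LS}. Let $D(z,w)$ be the holomorphic extension of the squared distance function of $g$. On the tube, the function $u=|v|$ satisfies
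\[
u^2=-\tfrac14D(z,\bar z).
\]
The function $u^2$ is strictly plurisubharmonic, and $u$ solves \eqref{hcma} outside $B$. The kernel of its complex Hessian is tangent to the complexified geodesics. So Section \ref{MA} applies, and the Reeb orbits of $\Sigma_\ve$ are the orbits of the geodesic flow. We write $\E_\ve$ for the operator \eqref{E} on $\Sigma_\ve$.

Extend the volume density holomorphically near the diagonal, and set
\[
\psi(z)=\log\Theta(z,\bar z).
\]
The link between this function, the Monge--Amp\`ere operator and harmonic manifolds is known; see \cite{A}. We include the short computation that we need.

\begin{lemma}\label{density}
The function $\psi$ is real and real-analytic on the tube, is invariant under $z\mapsto\bar z$, and vanishes on $B$. An orbit of the geodesic flow on $\Sigma_\ve$ is a chain if and only if $\E_\ve[\psi]$ vanishes along it.
\end{lemma}

\begin{proof}
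Use analytic coordinates on $B$ in which $\det(g_{jk})=1$. For real points $x,x'$ we have $-\frac12\partial D/\partial x^j=g_{jk}(x)(\exp_x^{-1}x')^k$. Differentiating in $x'$ gives
\[
\det\Bigl(-\frac12\frac{\partial^2D}{\partial x^j\partial x'^k}\Bigr)=\frac1{\Theta(x,x')} .
\]
In particular, $\Theta$ is symmetric. It equals $1$ on the diagonal, and the first assertion follows.

By analytic continuation, $\det\bigl((u^2)_{j\bar k}\bigr)=2^{-N}e^{-\psi}$. Comparing with \eqref{detu2}, we find
\[
\log J(u)=-\psi-n\log u-N\log4 .
\]
Since $\E_\ve$ annihilates functions of $u$, Proposition \ref{reeb} gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tubes}]
If $g$ is harmonic, then $\psi$ is a function of $u$ near $B$, and Lemma \ref{density} gives (B). This recovers one of Stenzel's results. Clearly (B) implies (C).

Assume (C). The hypersurface $\Sigma_{\ve_j}$ is connected and $\E_{\ve_j}[\psi]$ is real-analytic. So $\E_{\ve_j}[\psi]=0$ on all of $\Sigma_{\ve_j}$. We construct constants $c_2,c_4,\dots$ such that, for every even $k\ge2$, the function
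\[
\varphi=\psi-c_2u^2-\dots-c_{k-2}u^{k-2}
\]
vanishes to order at least $k$ along $B$. For $k=2$ this holds by Lemma \ref{density}. Suppose it holds for some $k$, and note that $\E_{\ve_j}[\varphi]=0$ for all $j$.

Fix a point of $B$ and analytic coordinates centered there with $g_{jk}(0)=\delta_{jk}$. In the complexified coordinates $z=x+iy$, both $u^2$ and $\varphi$ are analytic and even in $y$. Thus
\[
u^2=g_x(y,y)+O(|y|^4),\qquad \varphi=\varphi_k(x,y)+O(|y|^{k+2}).
\]
Here $\varphi_k$ is a homogeneous polynomial of degree $k$ in $y$, which defines a symmetric tensor on $B$. As $\ve\to0$,
\[
\ve^{-1}u(\ve z)\to|y|,\qquad \ve^{-k}\varphi(\ve z)\to\varphi_k(0,y),
\]
with all derivatives, locally uniformly on $\{y\ne0\}$. The equation $\E[\varphi]=0$ is preserved by dilations of $z$ and by constant rescalings of $u$ and $\varphi$. Its left side depends continuously on the $3$-jets of $u$ and $\varphi$. Letting $\ve=\ve_j\to0$, we get $\E_0[\varphi_k(0,\cdot)]=0$. By Lemma \ref{model}(A), $\varphi_k(0,y)$ is a multiple of $|y|^k$. The point was arbitrary, so
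\[
\varphi_k(x,y)=c(x)\,g_x(y,y)^{k/2}
\]
for an analytic function $c$ on $B$.

To see that $c$ is constant, repeat the rescaling with
\[
\widetilde\varphi=\varphi-c(0)u^k=\bigl(c(x)-c(0)\bigr)\,g_x(y,y)^{k/2}+O(|y|^{k+2}).
\]
This function is also annihilated by every $\E_{\ve_j}$, and
\[
\ve^{-k-1}\widetilde\varphi(\ve z)\to dc_0(x)\,|y|^k .
\]
Lemma \ref{model}(B) gives $dc_0=0$. Again the point was arbitrary, so $c$ is a constant $c_k$. Then $\varphi-c_ku^k$ vanishes to order at least $k+2$ along $B$, and the induction is complete.

At the point $z=\exp_x(iv)$ we have $\bar z=\exp_x(-iv)$. By analyticity, we conclude that
\[
\log\Theta\bigl(\exp_x(iv),\exp_x(-iv)\bigr)=\sum_{k\text{ even}}c_k\,g(v,v)^{k/2}
\]
for small $v$. Both sides are power series in $v$, so we may replace $v$ by $-iv$. It follows that $\Theta(\exp_xv,\exp_x(-v))$ depends only on $|v|$. Any two nearby points have the form $\exp_x(\pm v)$, where $2|v|$ is their distance. Hence $g$ is harmonic.
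\end{proof}

In the first step of the induction, $\varphi_2=\frac23\operatorname{Ric}(y,y)$. That step alone gives Stenzel's Einstein condition. The later steps succeed because the constant $m$ in Lemma \ref{model} is positive for every $k\ge2$.

\end{document}
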